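\documentclass[12pt]{article}

\usepackage[margin=1.17in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\textbf{A short counterexample to interior $L^p$ estimates for nonlocal equations with continuous kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<\sigma<2$. C.~Liu recently showed that interior $L^p$ estimates for $(-\Delta)^{\sigma/2}u$ can fail for a uniformly elliptic nonlocal operator whose kernel has modulus of continuity $(\log(1/r))^{-1/2}$ in $x$. We give a short proof of this theorem, with the same modulus and for all $1\le p<\infty$. The kernel is explicit. Its oscillating part is a sum of bump functions on disjoint annuli, and its frequencies grow factorially. Beyond calculus, the main tool is Parseval's identity for trigonometric polynomials.
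\end{abstract}

\section{Introduction}

Let $n\ge1$ and $0<\sigma<2$. This note concerns the operators
\begin{equation}\label{L}
Lu(x)=\frac12\int_{\R^n}\bigl(u(x+y)+u(x-y)-2u(x)\bigr)K(x,y)\,dy,
\end{equation}
where $K$ is even in $y$ and, for all $x,x'\in\R^n$ and $y\ne0$,
\begin{gather}
\lambda|y|^{-n-\sigma}\le K(x,y)\le\Lambda|y|^{-n-\sigma},\label{ell}\\
|D_y^sK(x,y)|\le\Lambda|y|^{-n-\sigma-s},\qquad s=1,2,\label{der}\\
|K(x,y)-K(x',y)|\le\Lambda\,\omega(|x-x'|)\,|y|^{-n-\sigma}.\label{cont}
\end{gather}
Here $0<\lambda\le\Lambda$, and $\omega$ is a modulus of continuity. The model case $L=-(-\Delta)^{\sigma/2}$ has the kernel $c_{n,\sigma}|y|^{-n-\sigma}$, where
\begin{equation}\label{c}
c_{n,\sigma}\int_{\R^n}\frac{1-\cos z_1}{|z|^{n+\sigma}}\,dz=1.
\end{equation}
The interior estimate in question is
\begin{equation}\label{est}
\|(-\Delta)^{\sigma/2}u\|_{L^p(B_1)}\le C\bigl(\|Lu\|_{L^p(B_2)}+\|u\|_{L^\infty(\R^n)}\bigr)+\theta\|Du\|_{L^p(B_4)}.
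\end{equation}
One asks for $\theta=0$ if $\sigma<1$, for some finite $\theta$ if $\sigma>1$, and for every $\theta>0$, with $C$ depending on $\theta$, if $\sigma=1$.

Dong and Kim \cite{DK} proved \eqref{est} for $1<p<\infty$ when $K$ is independent of $x$, and asked about kernels that are uniformly continuous in $x$. H\"older continuous kernels were treated by Mikulevi\v{c}ius and Pragarauskas \cite{MP} for large $p$, and by Dong, Jung, and Kim \cite{DJK23} for $1<p<\infty$. Liu \cite{Liu} answered the question in the negative. Since then, Ryu \cite{Ryu} has obtained $L^p$ estimates for Dini moduli, and Dong, Jung, and Kim \cite{DJK26} have shown that the exact condition, for regular moduli, is $\int_0^1\omega(r)^2\,dr/r<\infty$. The counterexamples in these two papers are adaptations of Liu's construction.

We give a simpler proof of Liu's theorem. From now on
$$
\omega(r)=\bigl(\log(e+1/r)\bigr)^{-1/2}\quad\text{for }r>0,\qquad\omega(0)=0.
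$$

\begin{theorem}[Liu]\label{main}
Let $n\ge1$ and $0<\sigma<2$. There are a kernel $K$, even in $y$ and satisfying \eqref{ell}--\eqref{cont}, and real functions $u_m\in C^\infty(\R^n)\cap L^\infty(\R^n)$ such that, for every $1\le p<\infty$, as $m\to\infty$,
\begin{gather}
\|u_m\|_{L^\infty(\R^n)}\longrightarrow0,\label{a}\\
\|Lu_m\|_{L^p(B_2)}\longrightarrow0,\label{b}\\
\|Du_m\|_{L^p(B_4)}\ \text{ tends to $0$ if $\sigma>1$ and is bounded if $\sigma=1$},\label{g}
\end{gather}
while
\begin{equation}\label{d}
\liminf_{m\to\infty}\|(-\Delta)^{\sigma/2}u_m\|_{L^p(B_1)}\ge\tfrac12|B_1|^{1/p}.
\end{equation}
In particular, \eqref{est} fails for this operator.
\end{theorem}

This contains \cite[Theorem~1.1]{Liu}, together with the modulus of continuity and the bound for $\sigma=1$ obtained there. We do not reprove the extension to general moduli in \cite{DJK26}.

The cancellation behind the example is Liu's. If the kernel and the function both oscillate at frequency $N_k$, their product has a nonoscillating part. When the amplitudes in the kernel are not square summable, these parts can add up to cancel a lower mode at a small cost in $L^p$. The same resonance underlies Ching's unbounded pseudodifferential operator \cite{Ching}. As in the test functions for that operator (see \cite[Lemma~3.2]{Johnsen}), we multiply the lacunary sum in $u_m$ by the lower mode. Liu instead builds the lower modes into the kernel, which is then divided into blocks, one for each $u_m$.

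Our simplification comes from the choice of frequencies. Liu uses $N_k=2^k$. To keep neighboring frequencies from interacting, the kernel in \cite{Liu} is built from Schwartz functions with disjoint Fourier supports. These overlap in $y$, so their sum and its derivatives have to be estimated, and the dyadic sums require an inductive moment estimate. We observe that much sparser frequencies give the same modulus: if $N_k$ is a power of $k!$, then $\omega(1/N_k)^2$ is comparable to $1/(k\log k)$, which is still not summable. With such gaps, different scales decouple by themselves. We can therefore use ordinary cutoffs with disjoint supports in $y$, for which \eqref{ell}--\eqref{cont} are immediate, and the lacunary estimate reduces to one application of Parseval's identity. Cutoffs in $y$ at widely separated scales also appear in the counterexample of Jiang and Xu \cite{JX} to the Aleksandrov--Bakelman--Pucci estimate.

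Section~2 defines $K$ and computes $L$ on plane waves, Section~3 defines $u_m$, and Section~4 checks \eqref{a}--\eqref{d}. Balls $B_r$ are centered at the origin. The constants $C$, and those implied by $O(\cdot)$, depend only on $n$ and $\sigma$; the constants $C_p$ may also depend on $p$.

\section{Construction of the kernel}

\noindent\textbf{Step 1: Definition of $K$.}
Let $A$ be the least integer with $A\sigma\ge1$ and $A(2-\sigma)\ge1$, and put
$$
N_j=(j!)^A,\qquad d_j=\tfrac12\,\omega(1/N_j)\le\tfrac12,\qquad j\ge1.
$$
Since $\log(e+N_j)\le Cj\log j$ for $j\ge2$,
\begin{equation}\label{div}
d_j\to0,\qquad\sum_{j\ge1}d_j^2=\infty.
\end{equation}
Fix a radial function $\eta\in C_c^\infty(\{1<|y|<2\})$ with $0\le\eta\le1$ and $\eta\not\equiv0$. Define
\begin{equation}\label{K}
K(x,y)=\frac{c_{n,\sigma}\,a(x,y)}{|y|^{n+\sigma}},\qquad
a(x,y)=1+\sum_{j\ge1}d_j\cos(N_jx_1)\,\eta(N_jy).
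\end{equation}

\medskip
\noindent\textbf{Step 2: The conditions \eqref{ell}--\eqref{cont}.}
The $j$th term of the sum is supported in the annulus $1<N_j|y|<2$. These annuli are disjoint, because $N_{j+1}\ge2N_j$. Hence $a$ is even in $y$, smooth for $y\ne0$, and satisfies
$$
\tfrac12\le a\le\tfrac32,\qquad|D_y^sa(x,y)|\le C|y|^{-s},\quad s=1,2.
$$
This gives \eqref{ell} and \eqref{der}. Next, $\omega(r)$ is increasing, and $\omega(r)/r$ is decreasing because $r^2\log(e+1/r)$ has positive derivative. (These monotonicity properties are also the ones assumed in \cite{DJK26}.) Thus, for $r=|x-x'|$,
$$
|a(x,y)-a(x',y)|\le\sup_j\,\omega(1/N_j)\min\{1,N_jr\}\le\omega(r),
$$
where we use the first property if $N_jr\ge1$ and the second if $N_jr<1$. This gives \eqref{cont}.

\medskip
\noindent\textbf{Step 3: Plane waves.}
For $\xi>0$ let $E_\xi(x)=\xi^{-\sigma}e^{i\xi x_1}$, so that $(-\Delta)^{\sigma/2}E_\xi=e^{i\xi x_1}$. The next lemma says that, up to a small error, a frequency near $N_k$ sees only the $k$th term of \eqref{K}.

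\begin{lemma}\label{wave}
There is $\kappa=\kappa(n,\sigma)>0$ such that, for $k\ge2$ and $N_k\le\xi\le N_k+N_{k-1}$,
$$
LE_\xi(x)=-e^{i\xi x_1}\bigl(1+2\kappa d_k\cos(N_kx_1)+O(1/k)\bigr)\quad\text{uniformly in }x\in\R^n.
$$
\end{lemma}

\begin{proof}
By \eqref{c}, $d\nu=c_{n,\sigma}(1-\cos z_1)|z|^{-n-\sigma}\,dz$ is a probability measure. Substituting $y=z/\xi$ in \eqref{L}, we find
$$
LE_\xi(x)=-e^{i\xi x_1}\int_{\R^n}a(x,z/\xi)\,d\nu(z).
$$
In $a(x,z/\xi)$, the terms with $j>k$ are supported in $|z|\le2\xi/N_{k+1}\le4k^{-A}$, and those with $j<k$ in $|z|\ge\xi/N_{k-1}\ge k^A$. Their sum is bounded by $1$. As $1-\cos z_1\le\min\{|z|^2,2\}$, they contribute at most
$$
\nu\{|z|\le4k^{-A}\}+\nu\{|z|\ge k^A\}\le C\bigl(k^{-A(2-\sigma)}+k^{-A\sigma}\bigr)\le C/k.
$$
In the $k$th term we have $1-1/k\le N_k/\xi\le1$, so $\eta(N_kz/\xi)=\eta(z)+O(1/k)$ uniformly in $z$ by the mean value theorem. The lemma follows with $\kappa=\frac12\int\eta\,d\nu>0$.
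\end{proof}

\section{Construction of the functions $u_m$}

Let $m\ge2$. By \eqref{div}, there is $M>m$ such that $S:=\sum_{k=m+1}^Md_k^2\ge m^2$. From now on, sums over $k$ run from $m+1$ to $M$ unless another range is shown. The weights $w_k=d_k/(\kappa S)$ satisfy
\begin{equation}\label{w}
\kappa\sum_kw_kd_k=1,\qquad\Bigl(\sum_kw_k^2\Bigr)^{1/2}\le\frac1{\kappa m}.
\end{equation}
Define
$$
U_m=E_{N_m}-\sum_kw_kE_{N_m+N_k},\qquad u_m=\operatorname{Re}U_m.
$$
Then $u_m$ is a trigonometric polynomial in $x_1$, and $Lu_m$ is bounded and continuous. Both $L$ and $(-\Delta)^{\sigma/2}$ commute with taking real parts. Write
$$
F_m(t)=\sum_kw_ke^{iN_kt},\qquad G_m(t)=\kappa\sum_kw_kd_ke^{iN_kt}.
$$
First,
\begin{equation}\label{frac}
(-\Delta)^{\sigma/2}U_m=e^{iN_mx_1}\bigl(1-F_m(x_1)\bigr).
\end{equation}
Second, Lemma~\ref{wave} and the identity $2e^{it}\cos t=1+e^{2it}$ give
\begin{align*}
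e^{-iN_mx_1}LE_{N_m}&=-1+O(d_m+1/m),\\
-e^{-iN_mx_1}LE_{N_m+N_k}&=e^{iN_kx_1}+\kappa d_k+\kappa d_ke^{2iN_kx_1}+O(1/k),\qquad k>m.
\end{align*}
Multiply the second line by $w_k$, sum over $k$, and add the first line. By \eqref{w}, the constant terms cancel, and $\sum_kw_k/k\le C/m$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{Lu}
LU_m=e^{iN_mx_1}\bigl(F_m(x_1)+G_m(2x_1)\bigr)+O(d_m+1/m).
\end{equation}

\section{Proof of Theorem \ref{main}}

Comparing \eqref{frac} with \eqref{Lu}, we see that the main point left is the smallness of $F_m$ and $G_m$ in $L^p$. We use a classical argument of Sidon \cite{Sidon} and Rudin \cite{Rudin}.

\begin{lemma}\label{lac}
Let $1\le p<\infty$ and $m\ge p$. Every finite sum $F(t)=\sum_{k>m}b_ke^{iN_kt}$ satisfies
$$
\|F(x_1)\|_{L^p(B_4)}\le C_p\Bigl(\sum_{k>m}|b_k|^2\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\ell=\lceil p\rceil\le m$. By the multinomial theorem,
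$$
F(t)^\ell=\sum_{|\alpha|=\ell}\frac{\ell!}{\alpha!}\,b^\alpha e^{i(\alpha\cdot N)t},\qquad\alpha\cdot N=\sum_{k>m}\alpha_kN_k.
$$
The integers $\alpha\cdot N$ are distinct. Indeed, if $k>m$ is the largest index at which $\alpha$ and $\alpha'$ differ, then $|\alpha\cdot N-\alpha'\cdot N|\ge N_k-\ell N_{k-1}>0$, since $N_k/N_{k-1}\ge k>\ell$. Parseval's identity now gives
$$
\frac1{2\pi}\int_0^{2\pi}|F|^{2\ell}\,dt=\sum_{|\alpha|=\ell}\Bigl(\frac{\ell!}{\alpha!}\Bigr)^2|b^\alpha|^2
\le\ell!\sum_{|\alpha|=\ell}\frac{\ell!}{\alpha!}|b^\alpha|^2=\ell!\Bigl(\sum_{k>m}|b_k|^2\Bigr)^\ell.
$$
The lemma follows from H\"older's inequality and the periodicity of $F$.
\end{proof}

Fix $p$ and let $m\ge\max\{p,2\}$. By Lemma~\ref{lac}, \eqref{w}, and $d_k\le1$,
\begin{equation}\label{FG}
\|F_m(x_1)\|_{L^p(B_4)}+\|G_m(x_1)\|_{L^p(B_4)}\le C_p/m.
\end{equation}

Since $w_k\le1/\kappa$ and $N_k^{-\sigma}\le1/k!$, we have $|u_m|\le C\sum_{k\ge m}1/k!$, which proves \eqref{a}. By \eqref{Lu} and \eqref{FG}, $\|Lu_m\|_{L^p(B_2)}\le C_p(d_m+1/m)$, which proves \eqref{b}.

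For \eqref{g}, note that $U_m$ depends only on $x_1$ and
$$
\partial_1U_m=ie^{iN_mx_1}\Bigl(N_m^{1-\sigma}-\sum_kw_k(N_m+N_k)^{1-\sigma}e^{iN_kx_1}\Bigr).
$$
If $\sigma\ge1$, then $(N_m+N_k)^{1-\sigma}\le N_m^{1-\sigma}$. Lemma~\ref{lac} and \eqref{w} therefore give $\|Du_m\|_{L^p(B_4)}\le C_pN_m^{1-\sigma}$, which covers both cases of \eqref{g}.

By \eqref{frac} and \eqref{FG}, $(-\Delta)^{\sigma/2}u_m-\cos(N_mx_1)\to0$ in $L^p(B_1)$. H\"older's inequality, the bound $|\cos t|\ge\cos^2t$, and the Riemann--Lebesgue lemma give
$$
\|\cos(N_mx_1)\|_{L^p(B_1)}\ge|B_1|^{1/p-1}\int_{B_1}\cos^2(N_mx_1)\,dx\longrightarrow\tfrac12|B_1|^{1/p}.
$$
This proves \eqref{d}.

Finally, insert $u_m$ into \eqref{est}. For $\sigma\ne1$ the right-hand side tends to zero. For $\sigma=1$ its upper limit is at most $C_p\theta$, which is less than $\frac12|B_1|^{1/p}$ when $\theta$ is small. In both cases \eqref{est} contradicts \eqref{d}. \qed

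\end{document}
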